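\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Wavelength selection of Kinneyia ripples in sheared microbial mats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinneyia are fossil ripple patterns that have been attributed to a shear
instability of microbial mats. Their wavelength has been estimated at four to
five times the mat thickness, whatever the flow, from an assumed form for the
water pressure. Here the selection problem is solved without that assumption,
for a very viscous film under a uniform shear flow at any Reynolds number. The
stresses on the film are shown to be analytic functions that map the upper
half-plane of a complex Reynolds number into itself. From this we prove that the
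growth rate has exactly one maximum, at a wavelength between 4.04 and 22 film
thicknesses. Both limits are sharp, and are approached in strong and weak flows
respectively. The lower limit also holds in the presence of gravity and surface
tension. For a Maxwell film in a strong flow, elasticity leaves the wavelength
unchanged up to a critical stress, at which the growth rate saturates at half
the inverse relaxation time. The results bound the thickness of ancient mats.
They also show that the wavelength of $3.3\pm0.3$ thicknesses found in analogue
experiments is not the fastest-growing mode of a viscous film in uniform shear
at any flow speed.
\end{abstract}

\maketitle

\section{Introduction}

Microbial mats rarely survive burial, but the shapes that they took often do. If
the process behind such a shape is understood, its dimensions can be used to
measure a mat that no longer exists. This requires a relation between pattern
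and mat that holds over a wide range of conditions, since the ancient flow is
also unknown.

\subsection{Kinneyia and microbial mats}

Kinneyia are millimetre-scale ridges and pits on the upper surfaces of
siliciclastic event deposits \cite{Porada}. Hagadorn and Bottjer linked
structures of this kind to microbial mats \cite{Hagadorn}. Modern biofilms are
viscoelastic liquids with a relaxation time of about 18\,min, and are at least
$10^4$ times more viscous than water \cite{Shaw,Thomas}. They are known to
develop migrating ripples under flow \cite{Stoodley}.

\subsection{Suggested mechanisms for Kinneyia formation}

Kinneyia have been ascribed to trapped gas \cite{Pfluger}, to liquefaction
beneath a mat \cite{Porada} and to microbial aggregates moved by waves
\cite{Mariotti}. Thomas \emph{et al.} \cite{Thomas} proposed instead that the mat
itself is unstable under flowing water, a view developed further by Herminghaus
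\emph{et al.} \cite{Herminghaus}. Related instabilities have since been studied
in bacterial biofilms \cite{Fabbri,Cogan}.

Thomas \emph{et al.} treated the mat as a viscous film of thickness $h$. They
obtained a wavelength $\lambda\approx4$--$5\,h$, insensitive to the flow speed,
and measured $\lambda=(3.3\pm0.3)h$ in polymer films. Their calculation takes
the pressure on a ripple of wave number $q$ to vary as $q^{-2/3}$ or $q^{-1}$,
with an undetermined prefactor. It leaves out the variation of shear stress
along the ripple, the viscous normal stress in the film and elasticity. It
therefore cannot say for which flows the estimate holds, or whether the
difference from the measured value is significant.

\subsection{Shear instability of viscous films}

Yih showed that a jump in viscosity can destabilise long waves \cite{Yih67}, and
Hooper and Boyd found the corresponding short-wave instability \cite{HB83}. The
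closest earlier work is that of Hooper \cite{Hooper85} and of Hooper and Boyd
\cite{HB87}, who studied a film on a wall under an unbounded shear flow, and that
of Charru and Hinch \cite{CH}, who classified the regimes of two-layer Couette
flow. Mohammadi and Smits give a more recent survey \cite{MS}. A very viscous
film acts on the outer fluid as a rigid wavy wall. Benjamin calculated the
stresses on such a wall \cite{Benjamin}, and Yih used them to treat de-icing
films \cite{Yih90}. These studies supply the governing equations, asymptotic
limits and numerical solutions. To our knowledge, none proves that a single
wavelength is selected, or bounds it over all flow conditions.

Here we do both. Section II derives the growth rate. This is the limit of large
viscosity ratio of the problem in Ref.~\cite{HB87}, and is included for
completeness. Section III establishes new inequalities for the stresses on a
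wavy wall, valid at every Reynolds number. Section IV uses them to obtain the
main result, Eqn.~\ref{main}, and then considers variable flows, gravity,
surface tension and elasticity. All of the work is analytical.

\section{Growth of ripples on a sheared mat}

A mat of viscosity $\eta$ occupies $0<y<h$ and adheres to a rigid bed. Water of
viscosity $\mu$ and density $\rho$ flows over it in the $x$-direction with a
uniform shear rate $\tau/\mu$, where $\tau$ is the bed shear stress. This
describes a real flow if its profile is linear over the depth disturbed by the
ripples. The interface is displaced by a small amount
$\varepsilon\propto e^{iqx+\sigma t}$, and $\alpha=\re\sigma$ is the growth rate.
We define
\begin{equation}
k=qh,\qquad R=\frac{\rho\tau h^2}{\mu^2},\qquad r=\frac{R}{k^2},
\end{equation}
so that $R$ and $r$ are the Reynolds numbers of the water on the scales $h$ and
$1/q$.

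Everything below concerns the interfacial mode at leading order in $\mu/\eta$.
Velocities in the mat are then negligible compared with those in the water. The
water sees a stationary wall, and the mat has no inertia. For $k$ of order one
this requires $(1+R)\mu/\eta\ll1$. The undisturbed shear stress is the same in
both layers, so the stress perturbations $\Sigma_{xy}$ and $\Sigma_{yy}$ are
continuous at $y=h$. Gravity, surface tension and elasticity are restored in
section IV.

\subsection{Response of the mat}

Write the velocity perturbation as $(\partial_y\psi,-iq\psi)$. With $s=qy$, the
solutions of Stokes' equation that satisfy no slip at the bed are spanned by
$\psi=s\cosh s-\sinh s$ and $\psi=s\sinh s$. The stresses are
$\Sigma_{xy}=\eta q^2(\psi''+\psi)$ and $\Sigma_{yy}=i\eta q^2(\psi'''-3\psi')$.
Substitution shows that at $s=k$ both solutions obey
$\psi=b(\psi''+\psi)-a(\psi'''-3\psi')$, where, with $\kappa=2k$,
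\begin{equation}
a=\frac{N}{2D},\qquad b=\frac{\kappa^2}{4D},\qquad
N=\sinh\kappa-\kappa,\qquad D=\cosh\kappa+1+\tfrac12\kappa^2 .
\end{equation}
The function $a$ is familiar from Orchard's theory of levelling \cite{Orchard}.
The undisturbed surface moves at speed $\tau h/\eta$, so the kinematic condition
is
\begin{equation}
\Big(\sigma+\frac{ik\tau}{\eta}\Big)\varepsilon
=\frac{a\Sigma_{yy}-ib\Sigma_{xy}}{\eta q}.
\label{kin}
\end{equation}

\subsection{Response of the water}

In the water let $s=q(y-h)$ and $(\partial_y^2-q^2)\psi=\omega_0w(s)$, with
$w(0)=1$. The linearised vorticity equation is $w''=(1+zs)w$, where $z=ir$. Its
decaying solution is
\begin{equation}
w=\frac{\Ai(z^{-2/3}+z^{1/3}s)}{\Ai(z^{-2/3})}.
\label{w}
\end{equation}
Define
\begin{equation}
m=-w'(0),\qquad I=\int_0^\infty we^{-s}\dd s,\qquad
T=\frac1I,\qquad \Pi=\frac mI,\qquad U=\Pi-T .
\end{equation}
No slip on the displaced surface gives $\psi=0$ and
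$\partial_y\psi=-\tau\varepsilon/\mu$ at $y=h$. Integrating $\omega_0we^{-s}$ by
parts then yields $\mu\omega_0I=\tau q\varepsilon$. The $x$-momentum equation at
the surface gives a pressure $i\mu m\omega_0$, and the viscous normal stress is
$2i\tau q\varepsilon$. Hence
\begin{equation}
\Sigma_{xy}=\tau q\varepsilon\,T,\qquad
\Sigma_{yy}=-i\tau q\varepsilon\,(\Pi-2).
\end{equation}
Equation~\ref{kin} becomes
\begin{equation}
\sigma=-\frac{i\tau}{\eta}\big[k+a(\Pi-2)+bT\big].
\label{disp}
\end{equation}
With $T_i(r)=\im T(ir)$ and $U_i(r)=\im U(ir)$, the growth rate is
\begin{equation}
\alpha=\frac{\tau}{\eta}S(k,R),\qquad
S=a\,U_i(R/k^2)+(a+b)\,T_i(R/k^2).
\label{S}
\end{equation}

\section{Analytical procedure}

The functions $T$ and $U$ are hard to estimate at the physical values $z=ir$.
They are much simpler on the negative real axis, and inequalities found there
can be carried to $z=ir$ by the Poisson integral. Representations of this type
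are known for quotients of Bessel functions \cite{Ismail}, of which $m$ is an
example. The work here lies in treating the integral $I$.

We use the standard values, connection formula and large-argument expansions of
the Airy functions \cite{DLMF}, and write
\begin{equation}
A=3\Ai(0)=\frac{3^{1/3}}{\Gamma(2/3)}\approx1.06508,\qquad
B=-3\Ai'(0)=\frac{3^{2/3}}{\Gamma(1/3)}\approx0.77646 .
\end{equation}

\subsection{Wall stresses at complex Reynolds number}

Take $0\le\arg z\le\pi$ in Eqn.~\ref{w}. The denominator does not vanish, since
the zeros of $\Ai$ are real and negative. Locally uniformly in $z\neq0$,
$\ln|w|$ grows no faster than $\sqrt s$. Thus $m$ and $I$ are analytic in the
upper half-plane and continuous up to the real axis, away from $z=0$. For $z>0$,
$m$ is real and $I$ is positive.

On the negative axis put $z=-\xi$ and $d=\xi^{-1/3}$. By the connection formula,
$w$ is proportional to $(\Ai+i\Bi)(d^2-s/d)$, which is bounded. Let $C$ and $C'$
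denote $\Ai+i\Bi$ and $\Ai'+i\Bi'$ evaluated at $d^2$. The Wronskian of $\Ai$ and
$\Bi$ is $1/\pi$, so
\begin{equation}
m=\frac{C'}{dC},\qquad \im m=\frac{1}{\pi d|C|^2}>0 .
\label{imm}
\end{equation}
The Laplace transform $\hat w(p)$ obeys $\xi\hat w'=(p^2-1)\hat w-p+m$ and is
bounded as $p\to\infty$. Integrating this equation from $p=1$ to $\infty$, with
$p=1+v/d$, gives
\begin{equation}
I=\hat w(1)=dF+(1-m)d^2E,\qquad
E=\int_0^\infty e^{-dv^2-v^3/3}\dd v,\qquad
F=\int_0^\infty ve^{-dv^2-v^3/3}\dd v .
\label{I}
\end{equation}
By analytic continuation this holds throughout the half-plane, with
$d=e^{i\pi/3}z^{-1/3}$ and $0\le\arg d\le\pi/3$. Direct evaluation and
integration by parts give
\begin{equation}
E(0)=1/B,\qquad F(0)=1/A,\qquad E'=2dF-1,\qquad F'=-E-2dE' .
\label{EF}
\end{equation}

As $z\to0$ we have $m=1+z/4+O(z^2)$. Watson's lemma gives
$d^2E=\frac{\sqrt\pi}{2}d^{3/2}-\frac16+O(d^{-3/2})$ and
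$dF=\frac12-\frac{\sqrt\pi}{8}d^{-3/2}+\frac16d^{-3}+O(d^{-9/2})$, uniformly in
the sector. Hence $I=\frac12-\frac z8+O(|z|^{3/2})$, and
\begin{equation}
T=2+\tfrac12z+O(|z|^{3/2}),\qquad U=\tfrac12z+O(|z|^{3/2}).
\label{small}
\end{equation}
For large $z$, Eqns.~\ref{w}, \ref{I} and \ref{EF} give convergent series in
$z^{-1/3}$,
\begin{equation}
T=Az^{1/3}+O(1),\qquad \Pi=Bz^{2/3}+B^2z^{1/3}+O(1).
\label{large}
\end{equation}

The harmonic function $\im I$ is therefore continuous on the closed half-plane.
It vanishes at infinity and for $z\ge0$, and is negative for $z<0$ by
Eqns.~\ref{imm} and \ref{I}. By the maximum principle it is negative in the
interior, so $I$ has no zeros. It follows that $\im T$ and $\im U$ are harmonic
and continuous up to the boundary. As they grow more slowly than $|z|$, they
equal the Poisson integrals of their boundary values.

These values vanish for $z\geq0$. For $z=-\xi$, write $I=dK/C$, where
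$K=(F+dE)C-EC'$. Then $\im T=-\im I/|I|^2$, while $\im U$ follows from
Eqn.~\ref{I} in the form $1=dF\,T-d^2E\,U$. The results are
\begin{equation}
g_T\equiv\im T(-\xi)=\xi^{1/3}\frac{E}{\pi|K|^2},\qquad
g_U\equiv\im U(-\xi)=\xi^{2/3}\frac{F}{\pi|K|^2}.
\label{g}
\end{equation}
Both are positive. Thus $T$, $U$ and $\Pi$ map the upper half-plane into itself,
and
\begin{equation}
T_i(r)=\frac1\pi\int_0^\infty\frac{r\,g_T(\xi)}{\xi^2+r^2}\dd\xi,\qquad
U_i(r)=\frac1\pi\int_0^\infty\frac{r\,g_U(\xi)}{\xi^2+r^2}\dd\xi .
\label{poisson}
\end{equation}

\subsection{Monotonicity of the boundary values}

We show next that $F/E$ and $E/|K|^2$ both decrease strictly with $d>0$. Let
$\langle\cdot\rangle$ be the average over $v>0$ with weight $e^{-dv^2-v^3/3}$.
The derivative of $F/E=\langle v\rangle$ is minus the covariance of $v$ and
$v^2$, which proves the first statement.

For the second, let $\chi=\langle v^2\rangle=-E'/E$. Integration by parts gives
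$\langle v^2(2d+v)\rangle=1$ and $\langle v^4(2d+v)\rangle=3\chi$. The increasing
functions $v^2$ and $2d+v$ are positively correlated when the weight is
multiplied by $v^2$, and so $\langle v^4\rangle\le3\chi^2$. Therefore
$\chi'=\chi^2-\langle v^4\rangle\ge-2\chi^2$. Since $\chi(0)=B$,
\begin{equation}
\chi\ge\frac{B}{1+2Bd}.
\label{chi}
\end{equation}

Equation~\ref{EF} and Airy's equation give $K'+2d^2K=dC+C'$ and $K(0)=2/3$. Put
$j=X+iY=\frac32e^{2d^3/3}K$ and $c=\frac32e^{2d^3/3}C$. Then
\begin{equation}
j''=4d^2j'+c,\qquad c'=2dj',\qquad j'''=4d^2j''+10dj',
\label{j}
\end{equation}
with $j(0)=1$, $j'(0)=\frac B2(-1+i\sqrt3)$ and $c(0)=\frac A2(1+i\sqrt3)$. The
derivative of $|K|^2/E$ has the sign of
\begin{equation}
\Psi=X(\chi X+2X'-4d^2X)+2Y(Y'-2d^2Y)+\chi Y^2 ,
\end{equation}
so it remains to show that $\Psi>0$.

Consider $X$ first. It is positive, because $\Ai>0>\Ai'$ on the positive axis.
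Also $X'=\frac32e^{2d^3/3}[d\Ai(d^2)+\Ai'(d^2)]$ tends to zero as $d\to\infty$.
By Eqn.~\ref{j},
\[
(X'X'')'=(X'')^2+4d^2X'X''+10d(X')^2 .
\]
If $X'X''$ ever reached zero it would be positive thereafter, and $X'$ could not
decay. Hence $X'<0<X''$ for all $d$. Using $-B/2\le X'<0$ in the first two of
Eqns.~\ref{j} gives $\frac12(A-5Bd^2)\le X''\le\frac12A$. Thus
\begin{equation}
1-\tfrac12Bd\le X\le1-\tfrac12Bd+\tfrac14Ad^2,\qquad
-2X'\le B-Ad+\tfrac53Bd^3 .
\label{X}
\end{equation}

Now write $Y'=\sum y_nd^n$. Here $y_0=\sqrt3B/2$, $y_1=\sqrt3A/2$, $y_2=0$ and
$y_{n+3}=(4n+10)y_n/[(n+2)(n+3)]$, so no coefficient is negative. The
coefficient of $d^{n+3}$ in $Y'-2d^2Y$ is
$(2n^2+4n-2)y_n/[(n+1)(n+2)(n+3)]$, which is negative only for $n=0$. Therefore
\[
Y\ge\tfrac{\sqrt3}{2}\big(Bd+\tfrac12Ad^2\big),\qquad
Y'-2d^2Y\ge\tfrac{\sqrt3}{2}\big[B+d\big(A-\tfrac13Bd^2+\tfrac16Ad^3\big)\big].
\]
The innermost bracket is least at $d=4B/(3A)$, where it exceeds $0.98$.
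Multiplying the two bounds gives
\begin{equation}
2Y(Y'-2d^2Y)\ge0.90d+1.76d^2+0.78d^3 .
\label{Y}
\end{equation}

For $0<d\le\frac12$ we have $X\le1-d/4$ and $(1+2Bd)^{-1}\le1-0.87d$.
Equations~\ref{chi} and \ref{X} give
\[
\chi X+2X'-4d^2X
\ge-d\Big[\frac{5B^2/2}{1+2Bd}-A+\tfrac53Bd^2+4d-d^2\Big]
\ge-d\,(0.45+2.69d+0.30d^2).
\]
With $0<X\le1$ and Eqn.~\ref{Y}, this yields $\Psi\ge d(1-d)(0.45-0.48d)>0$.

For $d\ge\frac12$, the decreasing functions $X$ and $-2X'$ are at most $7/8$ and
$0.41$, by Eqn.~\ref{X} at $d=\frac12$. Hence
\[
\Psi\ge(0.90d-1.31d^2+0.78d^3)-0.36+\chi(X^2+Y^2).
\]
The cubic is increasing, and equals $0.22$ at $d=\frac12$ and $0.37$ at $d=1$.
This settles $d\ge1$. For $\frac12\le d\le1$ we have $\chi>0.3$ and
$X^2+Y^2\ge1-Bd+B^2d^2\ge\frac34$, so $\Psi>0.08$. Thus $\Psi>0$ for every
$d>0$.

\subsection{Bounds on the wall stresses}

Let $(f,n)$ stand for either $(T_i,\frac13)$ or $(U_i,\frac23)$, and let
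$\Theta=r\,\dd/\dd r$. By section III\,B, the boundary value in Eqn.~\ref{g} is
$\xi^nQ(\xi)$, where $Q$ increases from zero (Eqn.~\ref{small}) to a finite
limit. Writing $Q$ as the integral of $Q'$ in Eqn.~\ref{poisson} gives
\[
r^{-n}f=\frac1\pi\int_0^\infty Q'(\xi)\int_{\xi/r}^\infty
\frac{u^n\,\dd u}{1+u^2}\,\dd\xi,\qquad\text{so that}\qquad
(\Theta-n)f=\frac1\pi\int_0^\infty\frac{r\,\xi^{n+1}Q'(\xi)}{\xi^2+r^2}\dd\xi .
\]
Both $f$ and $(\Theta-n)f$ are thus Poisson integrals of positive functions. Any
such integral is positive, and decreases with $r$ when divided by $r$. Hence,
for all $r>0$,
\begin{equation}
0<nf<\Theta f<f,\qquad (\Theta-1)(\Theta-n)f<0 .
\label{bounds}
\end{equation}

The two functions can also be compared with each other. The ratio
$g_U/g_T=\langle v\rangle/d$ increases with $\xi$ from $0$ to $\infty$, so
$g_U-g_T$ changes sign once, at some $\xi_1$. By Eqn.~\ref{small}, $T_i/r$ and
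$U_i/r$ both tend to $\frac12$ as $r\to0$. Thus
$\int_0^\infty(g_U-g_T)\xi^{-2}\dd\xi=0$, and
\begin{equation}
U_i-T_i=\frac r\pi\int_0^\infty\frac{g_U-g_T}{\xi^2}
\Big(\frac{\xi^2}{\xi^2+r^2}-\frac{\xi_1^2}{\xi_1^2+r^2}\Big)\dd\xi>0 .
\label{UT}
\end{equation}

\subsection{Comparison functions for the mat}

Let $\theta=k\,\partial_k=\kappa\,\partial_\kappa$ and $L=\theta^2-2\theta$.
At a stationary point of a quotient $\phi/D$,
\begin{equation}
D^2\,\theta^2(\phi/D)=-H[\phi],\qquad H[\phi]\equiv\phi\,LD-D\,L\phi .
\label{H}
\end{equation}
If $H[\phi]>0$ everywhere, every stationary point is a strict maximum, and so
there is at most one. We show that this is the case for the four functions
\begin{equation}
\kappa^{-2}N,\qquad \kappa^{-4/3}N,\qquad
\kappa^{-2}(N+\tfrac12\kappa^2),\qquad \kappa^{-2/3}(N+\tfrac12\kappa^2).
\label{four}
\end{equation}

Differentiation gives $H[1]=LD=\kappa^2\cosh\kappa-\kappa\sinh\kappa$, whose
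Taylor coefficients are non-negative, and
\[
\kappa^\nu H[\kappa^{-\nu}N]=2\nu\kappa\sinh^2\kappa
+(\nu-\tfrac12)\kappa^3\cosh\kappa-(\nu+\tfrac12)\kappa^3
-\tfrac12\kappa^4\sinh\kappa-\nu(\nu+2)ND .
\]
This is an odd series $\sum_{n\ge3}h_n\kappa^n/n!$. Its coefficients are
$h_3=-2(\nu-1)(\nu-3)$ and, for odd $n\ge5$,
\[
h_n=\nu n2^{n-1}-\tfrac12n(n-1)(n-2)(n-2-2\nu)
-\nu(\nu+2)\big[2^{n-1}+1+\tfrac12n(n-3)\big].
\]
For $n\ge11$ the square bracket is less than $1.05\times2^{n-1}$. For
$\frac23\le\nu\le2$ this gives
$h_n>\frac23(n-4.2)2^{n-1}-\frac12n(n-1)(n-2)(n-3)$. The bound is positive at
$n=11$, and its first term grows by a larger factor than its second at each
later step. The remaining coefficients are
\[
\begin{array}{c|cccc}
\nu & h_3 & h_5 & h_7 & h_9\\ \hline
2 & 2 & 14 & 159 & 1580\\
4/3 & 10/9 & -10/9 & 11/9 & 6460/9\\
2/3 & -14/9 & -322/9 & -2041/9 & -3572/9
\end{array}
\]
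The row $\nu=2$, together with $H[1]>0$, deals with the first and third
functions. For the second,
$\kappa^{-5/3}H>0.18-0.01\kappa^2+0.001\kappa^6>0$. For the fourth, the term
$\frac12\kappa^2$ adds $\frac12\kappa^2(LD+\frac89D)$ to the series. Keeping
terms up to $\kappa^{10}$ and grouping them gives
\begin{align*}
\kappa^{-4/3}H>{}&(0.88-0.26\kappa+0.1\kappa^2)
+\kappa^2(0.34-0.3\kappa+0.09\kappa^2)\\
&+\kappa^4(0.09-0.045\kappa+0.01\kappa^2)
+\kappa^6(0.007-0.0011\kappa+0.0006\kappa^2).
\end{align*}
Each quadratic has a negative discriminant, so $H>0$ here too.

As $H$ is linear, each of $(a+\frac12b)k^{-2}$, $ak^{-4/3}$ and $(a+b)k^{-2/3}$
has at most one stationary point. Each increases at small $k$ and vanishes as
$k\to\infty$, so each has a single maximum. Let $k_0$ and $k_\infty$ be the
positions of the first two maxima. They are the unique positive roots of
\begin{align}
8ND&=\kappa^3(2+2\cosh\kappa-\sinh\kappa-\kappa), & k_0&\approx0.2861,
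\label{k0}\\
8ND&=3\kappa^3(1+\cosh\kappa), & k_\infty&\approx1.5566 .
\label{kinf}
\end{align}
The third maximum lies below $k_\infty$, because at $k=\frac32$ one finds
$\theta\ln(a+b)\approx0.635<\frac23$ and $\theta\ln a\approx1.368>\frac43$.

\section{Results and Discussion}

\subsection{Wavelength of the ripples}

Equations~\ref{S} and \ref{poisson} show that $\alpha>0$ for every $k$ and $R$.
At fixed $R$, the operator $\theta$ acts on $T_i$ and $U_i$ as $-2\Theta$. The
lower bounds on $\Theta f$ in Eqn.~\ref{bounds} give
\begin{equation}
\theta S<U_i\,(\theta-\tfrac43)a+T_i\,(\theta-\tfrac23)(a+b)<0
\qquad\text{for }k\ge k_\infty .
\label{down}
\end{equation}
The upper bounds, combined with $(\theta-2)b<0$ and Eqn.~\ref{UT}, give
\begin{equation}
\theta S>(U_i+T_i)(\theta-2)a+T_i\,(\theta-2)b
>(U_i+T_i)(\theta-2)(a+\tfrac12b)\ge0\qquad\text{for }k\le k_0 .
\label{up}
\end{equation}
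The maximum of $S$ therefore lies strictly between $k_0$ and $k_\infty$.

To see that there is only one stationary point, write $2S=\phi/D$ with
$\phi=NU_i+(N+\frac12\kappa^2)T_i$. Let $Pf$ be either term, where $f=U_i$ or
$T_i$, and let $\nu=2n$. Equation~\ref{bounds} reads
\[
-2f<\theta f<-\nu f,\qquad (\theta+2)(\theta+\nu)f<0 .
\]
By the first relation, at any given point $f$ and $\theta f$ can be matched by
$\bar f=c_1\kappa^{-2}+c_2\kappa^{-\nu}$ with $c_1,c_2>0$. By the second,
$\theta^2f<\theta^2\bar f$ at that point, and so $H[Pf]>H[P\bar f]$ there. But
$P\bar f$ is a positive combination of the functions in Eqn.~\ref{four}. Hence
$H[\phi]>0$ everywhere. By Eqn.~\ref{H}, $S$ has a single stationary point
$k_*(R)$. It is non-degenerate, and so varies smoothly with $R$.

Finally, Eqns.~\ref{small} and \ref{large} give, uniformly on $[k_0,k_\infty]$,
\begin{align}
S&=R\,(a+\tfrac12b)k^{-2}+O(R^{3/2}), & R&\to0,\\
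S&=\tfrac{\sqrt3}{2}BR^{2/3}ak^{-4/3}+\tfrac12R^{1/3}(B^2a+Ab)k^{-2/3}+O(1),
& R&\to\infty .
\label{Slarge}
\end{align}
Thus $k_*\to k_0$ in the first limit and $k_*\to k_\infty$ in the second. This
completes the proof of the main result.

\emph{At every Reynolds number the growth rate of Eqn.~\ref{S} is positive and
has exactly one maximum. The wavelength $\lambda$ of this mode satisfies}
\begin{equation}
4.036\approx\frac{2\pi}{k_\infty}<\frac{\lambda}{h}<\frac{2\pi}{k_0}\approx21.96 .
\label{main}
\end{equation}
\emph{The ratio $\lambda/h$ depends only on $R$. It takes every value in this
interval, approaching the upper end as $R\to0$ and the lower end as
$R\to\infty$.}

The largest growth rate is $0.298\,R\,\tau/\eta$ in the weak-flow limit and
$0.0883\,R^{2/3}\tau/\eta$ in the strong-flow limit. The approach to the latter
follows from Eqn.~\ref{Slarge}. At $k_\infty$, $\theta^2$ of the first term is
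$-0.935$ times the first term, while $\theta$ of the second is $-0.409R^{-1/3}$
times the first term. Hence
\begin{equation}
\lambda/h\approx4.036\,\big[1+0.44R^{-1/3}+O(R^{-2/3})\big].
\label{lam}
\end{equation}
In this limit $\arg\Pi=\pi/3$. By Eqn.~\ref{disp} the ripples then drift
downstream by $\lambda/(2\pi\sqrt3)\approx0.09\lambda$ as their amplitude grows
by a factor $e$.

Equation~\ref{lam} confirms the estimate of Thomas \emph{et al.} for strong
flows, although the pressure varies as $q^{-1/3}$ and the response of the film
differs from theirs. The wavelength is not insensitive to the flow in general.
It changes by a factor of more than five between the two limits.

\subsection{Variable flows, gravity and surface tension}

Suppose that the wave vector makes an angle $\varphi$ with the flow. As in
Squire's transformation \cite{Squire}, the velocity along the crests drops out
of the equations for the other two components, and does not move the interface.
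Equation~\ref{S} then applies with $\tau$ replaced by $\tau|\cos\varphi|$, both
in the prefactor and in $R$. Equation~\ref{bounds} gives
$\frac13S<R\,\partial_RS<S$, so
\begin{equation}
\cos^2\varphi\le\frac{\alpha(q,\varphi)}{\alpha(q,0)}\le|\cos\varphi|^{4/3}.
\end{equation}
Crests perpendicular to the flow therefore grow fastest, and Eqn.~\ref{main}
holds in three dimensions. The preference is weak, since a mode at $30^\circ$
grows at least three quarters as fast.

If the flow changes slowly enough for the water to remain quasi-steady, a mode
is amplified by $\exp\int\alpha\,\dd t$. Equations~\ref{down} and \ref{up} hold
at each instant, and so also after integration. The most amplified wavelength
therefore obeys Eqn.~\ref{main} for any such history of flow strength and
direction, including a reversing tide or a waning storm.

An excess density $\Delta\rho\ge0$ of the mat and a surface tension $\gamma\ge0$
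add $-(\Delta\rho\,g+\gamma q^2)\varepsilon$ to $\Sigma_{yy}$ in Eqn.~\ref{kin},
where $g$ is the acceleration due to gravity. Then
\begin{equation}
\alpha=\frac{\tau S}{\eta}
\Big[1-\frac{\Delta\rho\,gh+\gamma k^2/h}{\tau V}\Big],\qquad
V=\frac{kS}{a}=k(U_i+T_i)+\frac{\kappa^3}{4N}T_i .
\end{equation}
The first term of $V$ decreases with $k$, since Eqns.~\ref{bounds} and \ref{UT}
give $\theta[k(U_i+T_i)]<\frac13k(T_i-U_i)<0$. The second is a product of
positive decreasing functions. By Eqns.~\ref{small} and \ref{large}, $V$ falls
from $\infty$ to $0$. If $\Delta\rho$ or $\gamma$ is non-zero, the square bracket
therefore falls monotonically from $1$ to $-\infty$.

There is thus exactly one cut-off wavelength, and every longer wave is unstable
however weak the flow, in line with the long-wave analysis of Hooper
\cite{Hooper85}. For an unstable mode with $k\ge k_\infty$, both $S$ and the
bracket are positive and decreasing. The fastest mode still has $k<k_\infty$, so
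the lower bound in Eqn.~\ref{main} holds for all $\Delta\rho$ and $\gamma$. The
upper bound need not hold.

\subsection{Elasticity}

Now let the mat be an upper-convected Maxwell liquid with relaxation time $t_r$,
without gravity or surface tension, and take the crests perpendicular to the
flow. The mean elastic strain is $W=\tau t_r/\eta$. In a strong flow the
pressure on a ripple is of order $R^{2/3}\tau q\varepsilon$, so elasticity
becomes important while $W$ is still small. We therefore take $R\to\infty$ with
\begin{equation}
\Lambda=WR^{2/3}
\end{equation}
fixed, and consider the modes for which $\sigma t_r$ is of order one.

In the linearised constitutive law, the terms coupling the perturbation to the
mean shear and mean stress are of relative order $W$, and vanish in this limit.
So does the effect of the normal-stress jump, which drives the purely elastic
instability of Renardy \cite{Renardy}. The mat responds as a liquid of viscosity
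$\eta/(1+\sigma t_r)$. Equations~\ref{disp} and \ref{large} then give
\begin{equation}
\frac{\sigma t_r}{1+\sigma t_r}=Ze^{-i\pi/6},\qquad Z=\Lambda B\,ak^{-4/3}.
\end{equation}
Solving for $\sigma$ and taking the real part,
\begin{equation}
\alpha t_r=\frac12-\frac{(1-\sqrt3Z)^2}{2(1-\sqrt3Z+Z^2)} .
\label{cap}
\end{equation}
This increases with $Z$ up to $Z=1/\sqrt3$, where it reaches its greatest value.
The function $Z(k)$ has a single maximum, $0.1020\Lambda$, at $k_\infty$. For
$\Lambda\le\Lambda_c\approx5.66$ the selected wavelength is therefore $4.04h$,
exactly as for a viscous mat. For $\Lambda>\Lambda_c$ the maximum splits into
two, one on each side of $k_\infty$. Both modes grow at the rate $1/(2t_r)$,
whatever the flow speed, thickness or viscosity. For $t_r=18$\,min, these
ripples need at least 36\,min to grow by a factor $e$. This limit is specific to
a single relaxation time, and says nothing about modes on the much shorter time
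scale of the water.

\subsection{Lab-made and fossil Kinneyia}

Thomas \emph{et al.} do not report the bed stress in their experiments. As an
illustration, $\tau=0.1$\,Pa and $h=2$\,mm give $R=400$, for which
Eqn.~\ref{lam} yields $\lambda\approx4.3h$. For their film of viscosity
124\,Pa\,s, the leading-order viscous growth time is about 260\,s. A growth time
of minutes and a wavelength nearly independent of flow speed and viscosity both
agree with their observations.

The measured ratio $3.3\pm0.3$, however, lies below the bound in
Eqn.~\ref{main}. No choice of bed stress, excess density or surface tension
removes the difference. It must come from an effect outside the linear viscous
model, such as elasticity, finite amplitude, slip on the porous substrate or a
curved velocity profile. With the same illustrative stress, the reported
relaxation times of 115--338\,s give $\Lambda\approx5$--$15$, so elasticity is
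unlikely to be negligible. One of the modes above $\Lambda_c$ is shorter than
$4h$, but its wavelength depends on the flow, whereas the measured one does not.
The measurements were also made on saturated ripples. We therefore do not claim
to explain the value 3.3.

For fossils, Eqn.~\ref{main} can be used without knowing the palaeocurrent. If a
Kinneyia pattern records the fastest linear mode of a viscous mat, then
$h<\lambda/4.03$, regardless of the density of the mat or its surface tension.
The Namibian profiles in Ref.~\cite{Thomas} have wavelengths from 1.8 to
10.6\,mm, for which the mats could have been at most about 0.45 and 2.6\,mm
thick. If gravity and surface tension were negligible, they were at least 0.08
and 0.48\,mm thick respectively.

\section{Conclusions}

A very viscous film under uniformly sheared water selects a single wavelength at
every Reynolds number. This wavelength ranges over the whole interval from about
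4.04 to 22 film thicknesses, and never leaves it. The end points are the roots
of two elementary equations. The proof rests on a positive integral
representation of the stresses on a wavy wall, which does not depend on the
material of the wall.

The bounds persist when the flow varies slowly in strength and direction, and
the lower bound persists under gravity and surface tension. For a Maxwell mat in
a strong flow, elasticity changes the wavelength only above a critical stress,
where the relaxation time alone sets the growth rate. Within the viscous model,
the spacing of Kinneyia gives an upper limit on the thickness of the mat, and
this limit is close to the true thickness when the flow was strong.

\end{document}
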